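# Two irregular singular points of rank three: a short proof of Bühring's formula for the characteristic exponent

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bühring expressed the characteristic exponent of a second-order linear differential equation with two irregular singular points of rank three through six Stokes multipliers. Each multiplier is the sum of a series whose terms are limits of recursively computable quantities. His derivation uses triple Laplace integrals and a partial differential equation of fourth order. We prove the result by inserting two parameters into the original equation. The series are then Taylor series of entire functions, their terms follow from one application of Cauchy's theorem, and the formula for the exponent is the trace of a product of six $2\times2$ matrices. The same argument gives the circuit matrix and the complete asymptotic expansions for the terms of the series.

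## 1. Introduction

The subject of this paper is the equation

$$z^2f''+zf'-\Big[\sum_{m=1}^6D_mz^{-m}+L^2+\sum_{m=1}^6B_mz^m\Big]f=0,\tag{1.1}$$

where $B_6>0$ and the other twelve parameters are arbitrary complex numbers. Infinity is an irregular singular point of rank three. So is the origin unless $D_6=0$, a case which we need not exclude. With

$$p_3=\tfrac13\sqrt{B_6},\qquad p_2=\frac{B_5}{12p_3},\qquad p_1=\frac{B_4-4p_2^2}{6p_3},\tag{1.2}$$

$$\rho=\frac{4p_1p_2-B_3}{6p_3},\qquad \tau(\kappa)=\tfrac32+\kappa\rho,\qquad\kappa=\pm1,\tag{1.3}$$

the two formal solutions at infinity are $\exp(\kappa[p_3z^3+p_2z^2+p_1z])\,z^{-\tau(\kappa)}$ times power series in $1/z$.

A number $\omega$ is called a characteristic exponent if (1.1) has a non-zero solution

$$z^\omega\sum_{n=-\infty}^{\infty}c_nz^n,\qquad 0<|z|<\infty.\tag{1.4}$$

The main result of Bühring [2, Theorem 3] gives $\cos2\pi\omega$ explicitly in three stages. A recurrence relation defines coefficients $b$ with three indices. Limits formed from these give coefficients $e$ with two indices. Six series in the $e$-coefficients are then inserted into a polynomial. The three stages are (2.6), (3.8)–(3.9) and (4.5)–(4.6) below.

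In [2] the $e$-coefficients first appear in a continuation formula for the weight functions of triple Laplace integrals, and are then evaluated as limits by Darboux's method. The weight functions do not occur in the final result, and we shall not need them. We take the limit formula as the definition. We prove that the limits exist, that the series converge absolutely, and that their sums give $\omega$. We also recover Theorems 1 and 2 of [2]. Its Theorem 4, a by-product on the late coefficients of the formal solutions of (1.1), is not treated here.

The tools are classical. Subdominant solutions which are entire in the parameters, their rotational symmetry and their three-term relations are the basis of Sibuya's theory [11]; see also [4]. Their construction by an integral equation is a standard method [9, Chapter 7]. The link between late coefficients and Stokes multipliers, which we establish by a Cauchy integral, is studied in [5, 6, 8]. Holomorphic dependence of Stokes multipliers on parameters is used in [1, 10], and [7] contains a recent survey of computational methods.

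What we add is the observation that Bühring's $b$-coefficients belong to the formal solutions of a family of *ordinary* differential equations, and that his $e$-coefficients are Taylor coefficients of its Stokes multipliers. The resulting proof of the main theorem needs only elementary theory of linear differential equations, the contraction principle, Cauchy's theorem and the relation $\Gamma(m+a)\sim m^a\Gamma(m)$.

## 2. Subdominant solutions of a family of equations

Let $z$ range over the Riemann surface of the logarithm, and write $\theta=z\,\mathrm d/\mathrm dz$. We introduce complex parameters $u,v$ by putting

$$P=p_3z^3+p_2uz^2+p_1vz,\tag{2.1}$$

$$Q=(B_2-p_1^2)uz^2+B_1vz+L^2+\frac{D_1uz^2+D_2vz+D_3}{z^3}+\frac{D_4uz^2+D_5vz+D_6}{z^6}.\tag{2.2}$$

By (1.2) and (1.3), the equation

$$\theta^2f=[(\theta P)^2-6p_3\rho z^3+Q]f\tag{2.3}$$

is (1.1) when $u=v=1$. Its coefficient involves $z,u,v$ only through $z^3$, $uz^2$ and $vz$. The substitution $f=\mathrm e^{\kappa P}z^{-\tau}g$, with $\tau=\tau(\kappa)$, turns it into $\mathcal L_\kappa g=0$, where

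$$\mathcal L_\kappa=6\kappa p_3z^3\theta+(\theta-\tau)^2+4\kappa p_2uz^2(\theta-\tau+1)+2\kappa p_1vz(\theta-\tau+\tfrac12)-Q.\tag{2.4}$$

We look for a formal solution

$$\hat g_\kappa=\sum_{m,n_1,n_2\ge0}b(\kappa;m,n_1,n_2)\,z^{-3m}(uz^2)^{n_1}(vz)^{n_2}.\tag{2.5}$$

Put $N=3m-2n_1-n_2$ and suppress the argument $\kappa$ of $b$. The coefficient of $u^{n_1}v^{n_2}z^{3-N}$ in $\mathcal L_\kappa\hat g_\kappa$ vanishes if and only if

$$\begin{aligned}6\kappa p_3N\,b(m,n_1,n_2)={}&[(N+\tau-3)^2-L^2]\,b(m-1,n_1,n_2)\\
&+[-4\kappa p_2(N+\tau-2)+p_1^2-B_2]\,b(m-1,n_1-1,n_2)\\
&+[-2\kappa p_1(N+\tau-\tfrac52)-B_1]\,b(m-1,n_1,n_2-1)\\
&-D_1b(m-2,n_1-1,n_2)-D_2b(m-2,n_1,n_2-1)-D_3b(m-2,n_1,n_2)\\
&-D_4b(m-3,n_1-1,n_2)-D_5b(m-3,n_1,n_2-1)-D_6b(m-3,n_1,n_2).\end{aligned}\tag{2.6}$$

We set $b(0,0,0)=1$, and $b=0$ for all other triples with $N=0$ and for triples with a negative index. The remaining coefficients are determined by (2.6). This is exactly the definition in [2, (2.7)–(2.8)].

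Induction on $m$ shows that $b=0$ for $n_1+n_2>m$, so every non-zero coefficient has $N\ge m$. Hence (2.6) also holds for $N=0$, where both sides vanish. Moreover, $\hat g_\kappa=1+\cdots$ is a power series in $1/z$ whose coefficients are polynomials in $u,v$.

From now on $k$ is an integer and

$$\kappa=(-1)^k,\qquad \delta=\tfrac23\kappa\rho,\qquad\gamma_k=2p_3\mathrm e^{-\mathrm ik\pi},\qquad w=\gamma_kz^3.\tag{2.7}$$

Powers are formed with $\arg\gamma_k=-k\pi$ and $\arg w=3\arg z-k\pi$. The following lemma is proved in Section 5.1.

**Lemma 1.** *The equation $\mathcal L_{-\kappa}g=0$ has a solution $g_k(z;u,v)$, holomorphic in $z$ and entire in $(u,v)$, such that*

$$g_k\sim\hat g_{-\kappa},\qquad\theta g_k=O(z^{-1})\qquad\text{as }z\to\infty,\quad|\arg z-\tfrac13k\pi|\le\tfrac13\pi,\tag{2.8}$$

*uniformly for bounded $(u,v)$. For each $(u,v)$ it is the only solution for which $g\to1$ and $\theta g$ stays bounded as $z\to\infty$ on the ray $\arg z=\frac13k\pi$.*

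Let $\zeta=\mathrm e^{2\pi\mathrm i/3}$. The substitution $(z,u,v)\mapsto(\mathrm e^{2\pi\mathrm i/3}z,\zeta u,\zeta^2v)$ preserves $z^3$, $uz^2$ and $vz$, and therefore the operators (2.4). By uniqueness,

$$g_{k+2}(\mathrm e^{2\pi\mathrm i/3}z;\zeta u,\zeta^2v)=g_k(z;u,v).\tag{2.9}$$

The functions

$$y_k=\mathrm e^{-\kappa P}z^{-\tau(-\kappa)}g_k\tag{2.10}$$

solve (2.3), so their Wronskians $W(y,\tilde y)=y\,\theta\tilde y-\tilde y\,\theta y$ are independent of $z$. On the ray $\arg z=\frac13k\pi$, the estimates (2.8) apply to each of $g_{k-1},g_k,g_{k+1}$. Letting $z\to\infty$ there and using $\tau(1)+\tau(-1)=3$, we find

$$W(y_k,y_{k+1})=W(y_k,y_{k-1})=6\kappa p_3\ne0.\tag{2.11}$$

Thus $y_{k+1}-y_{k-1}$ is a multiple of $y_k$. The factor is $W(y_{k+1},y_{k-1})/(6\kappa p_3)$, an entire function of $(u,v)$. We define the Stokes multiplier $s_k(u,v)$ by

$$y_{k+1}-y_{k-1}=2\mathrm i\,\gamma_k^{\delta}\,s_k\,y_k,\tag{2.12}$$

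which is the same as

$$g_{k+1}-g_{k-1}=2\mathrm i\,\mathrm e^{-2\kappa P}w^\delta s_k\,g_k.\tag{2.13}$$

## 3. Limit formula and series for the Stokes multipliers

For a pair $n=(n_1,n_2)$ of non-negative integers put $\varphi(n)=\frac23n_1+\frac13n_2$. Sums and inequalities of pairs are meant componentwise. If $G(z;u,v)$ is entire in $(u,v)$, we define functions $\langle G\rangle_n$ of $z$ by the Taylor expansion

$$G=\sum_n\langle G\rangle_n\,(uz^2)^{n_1}(vz)^{n_2}.$$

Since $s_k$ is entire, we can write

$$s_k(u,v)=\sum_n\epsilon_k(n)\,\gamma_k^{-\varphi(n)}u^{n_1}v^{n_2},\qquad\text{so that}\qquad\langle s_k\rangle_n=\epsilon_k(n)\,w^{-\varphi(n)}.\tag{3.1}$$

Our task is to compute $\epsilon_k(n)$.

We have $\mathrm e^{2\kappa P}=\mathrm e^wE$, where $E=\exp(2\kappa p_2uz^2+2\kappa p_1vz)$. The coefficients

$$\langle E\rangle_j=E_\kappa(j):=\frac{(2\kappa p_2)^{j_1}(2\kappa p_1)^{j_2}}{j_1!\,j_2!}$$

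are constants. Fix $n$, and put

$$F(w)=\langle Eg_{k+1}\rangle_n,\qquad\tilde b(\kappa;m,n)=\sum_{j\le n}b(\kappa;m,j)\,E_\kappa(n-j).\tag{3.2}$$

The expansions (2.8) are uniform for $|u|,|v|\le1$, so Cauchy's estimates allow us to take Taylor coefficients in them term by term. Applied to $g_{k+1}$, this gives

$$F(w)\sim\sum_{m=0}^\infty(2\kappa p_3)^m\,\tilde b(\kappa;m,n)\,w^{-m},\qquad w\to\infty,\quad0\le\arg w\le2\pi.\tag{3.3}$$

By (2.9), $F(\mathrm e^{2\pi\mathrm i}w)=\langle Eg_{k-1}\rangle_n$. Multiplying (2.13) by $E$, we therefore obtain

$$F(w)-F(\mathrm e^{2\pi\mathrm i}w)=2\mathrm i\,\mathrm e^{-w}w^\delta\langle s_kg_k\rangle_n.\tag{3.4}$$

The factor $E$ has removed the fractional powers of $w$ from the exponent, and this is what makes the next step elementary.

Apply Cauchy's theorem to $w^{m-1}F(w)$ on the region $1\le|w|\le R$, $0\le\arg w\le2\pi$. As $R\to\infty$, the integral over the outer arc tends to $2\pi\mathrm i\,(2\kappa p_3)^m\tilde b(\kappa;m,n)$, by (3.3). The integral over the inner arc is bounded independently of $m$. The two straight edges combine by (3.4). Hence

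$$-\pi(2\kappa p_3)^m\,\tilde b(\kappa;m,n)=\int_1^\infty\mathrm e^{-w}w^{m+\delta-1}\langle s_kg_k\rangle_n\,\mathrm dw+O(1),\qquad m\to\infty.\tag{3.5}$$

On the path of integration, $g_k=1+O(w^{-1/3})$ uniformly for $|u|,|v|\le1$. Cauchy's estimates and (3.1) give

$$\langle s_kg_k\rangle_n=w^{-\varphi(n)}\,[\epsilon_k(n)+O(w^{-1/3})].\tag{3.6}$$

For fixed complex $a$ we have $\int_1^\infty\mathrm e^{-w}w^{m+a-1}\mathrm dw=\Gamma(m+a)+O(1)$ and $\Gamma(m+a)\sim m^a\Gamma(m)$. Consequently

$$-\pi(2\kappa p_3)^m\,\tilde b(\kappa;m,n)=\Gamma(m+\delta-\varphi(n))\,[\epsilon_k(n)+O(m^{-1/3})].\tag{3.7}$$

In particular, $\epsilon_k(n)$ depends on $k$ only through $\kappa$. Putting $u=v=1$ in (3.1), we arrive at

**Theorem 1.** *For $\kappa=\pm1$ and every pair $n$, the limit*

$$e(-\kappa;n)=-\pi\lim_{m\to\infty}\frac{(2\kappa p_3)^m}{\Gamma(m+\frac23\kappa\rho-\varphi(n))}\sum_{j\le n}b(\kappa;m,j)\,E_\kappa(n-j)\tag{3.8}$$

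*exists. It equals $\epsilon_k(n)$ whenever $(-1)^k=\kappa$. The Stokes multipliers of (1.1) are given by the absolutely convergent series*

$$s_k(1,1)=\sum_ne(-\kappa;n)\,(2p_3)^{-\varphi(n)}\,\mathrm e^{\mathrm ik\pi\varphi(n)},\qquad\kappa=(-1)^k.\tag{3.9}$$

To compare this with [2], let $\lambda$ be any complex number and put $\mu(\kappa)=\frac13(\lambda+\tau(\kappa))-1$, so that $\delta=\mu(\kappa)-\mu(-\kappa)$. Then

$$\frac{m!}{\Gamma(1+\mu(\kappa)+m)\,\Gamma(m-\mu(-\kappa)-\varphi(n))}\sim\frac1{\Gamma(m+\delta-\varphi(n))},$$

and so (3.8) is the limit [2, (4.14)], whatever the value of $\lambda$. The series (3.9) are those of [2, (5.12)–(5.14)]:

$$\sigma_j(1)=s_{2j}(1,1),\qquad\sigma_j(-1)=s_{2j+1}(1,1),\qquad j=0,1,2.\tag{3.10}$$

Keeping more terms in (3.6) gives an expansion to all orders. It is not needed for the characteristic exponent, and its proof is deferred to Section 5.2. We write $(a)_h=a(a+1)\cdots(a+h-1)$.

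**Theorem 2.** *Let $\mu=\mu(\kappa)$ and $\beta_l=\mu(-\kappa)+\varphi(l)$. For every pair $n$ and every integer $K\ge0$, as $m\to\infty$,*

$$\begin{aligned}&-\pi\,\frac{m!\,(2\kappa p_3)^m\,b(\kappa;m,n)}{\Gamma(1+\mu+m)}\\&\qquad=\sum_{l+l'+j=n}\Gamma(m-\beta_l)\Big[e(-\kappa;l)\,E_{-\kappa}(j)\sum_{h=0}^K\frac{H_h(l,l')}{(1+\beta_l-m)_h}+O(m^{-K-1})\Big],\end{aligned}\tag{3.11}$$

*where $l,l',j$ run over pairs of non-negative integers and*

$$H_h(l,l')=\sum_{r=0}^h\frac{(\mu)_{h-r}\,(1+\beta_l+r)_{h-r}}{(h-r)!}\,(-2\kappa p_3)^r\,b(-\kappa;r,l').\tag{3.12}$$

Our $H_h$ is $(1+\beta_l)_h$ times the quantity $H$ of [2]. Solving (3.11) for the term with $l=n$ gives [2, (7.26)], which is Theorem 1 of that paper. (In the version printed there as (4.15), the factor $-\pi$ should multiply only the term containing $b$.)

## 4. Circuit relations and the characteristic exponent

We now set $u=v=1$ and write $s_k$ for $s_k(1,1)$. By (3.9), $s_{k+6}=s_k$. Put

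$$q=\exp(\tfrac23\pi\mathrm i\,\tau(1)),\qquad A=(2p_3)^{2\rho/3}.$$

Then $q^{-1}=\exp(\frac23\pi\mathrm i\,\tau(-1))$, and $q=-\mathrm e^{2\pi\mathrm i\rho/3}$ gives $\gamma_k^\delta=\kappa A^\kappa q^{-k\kappa}$. For the rescaled solutions

$$Y_{2j}=q^{-j}y_{2j},\qquad Y_{2j+1}=\frac{q^j}{\mathrm iA}\,y_{2j+1},$$

relation (2.12) becomes

$$Y_{k+1}=2s_kY_k+q^{(-1)^k}Y_{k-1}.\tag{4.1}$$

Three applications of (2.9) give $g_k(\mathrm e^{-2\pi\mathrm i}z)=g_{k+6}(z)$. Hence $y_k(\mathrm e^{-2\pi\mathrm i}z)=q^{-3\kappa}y_{k+6}(z)$, that is, $Y_k(\mathrm e^{-2\pi\mathrm i}z)=Y_{k+6}(z)$. Combining this with (4.1), we obtain the circuit relations

$$\begin{pmatrix}Y_1\\Y_0\end{pmatrix}(\mathrm e^{-2\pi\mathrm i}z)=M\begin{pmatrix}Y_1\\Y_0\end{pmatrix}(z),\qquad M=M_6M_5\cdots M_1,\qquad M_k=\begin{pmatrix}2s_k&q^{(-1)^k}\\1&0\end{pmatrix}.\tag{4.2}$$

The solutions $f_{\infty1},f_{\infty2}$ of [2] are $y_1,y_0$, and for these the circuit matrix is

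$$\begin{pmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{pmatrix}=\begin{pmatrix}M_{11}&\mathrm iA\,M_{12}\\M_{21}/(\mathrm iA)&M_{22}\end{pmatrix}.\tag{4.3}$$

When the product is multiplied out, this is [2, Theorem 2].

By (2.11), $Y_1$ and $Y_0$ are linearly independent. A solution $f$ has the form (1.4) exactly when $f(\mathrm e^{-2\pi\mathrm i}z)=\mathrm e^{-2\pi\mathrm i\omega}f(z)$. Thus $\omega$ is a characteristic exponent exactly when $\mathrm e^{-2\pi\mathrm i\omega}$ is an eigenvalue of $M$. Since $\det M=1$, this means

$$2\cos2\pi\omega=\operatorname{tr}M.\tag{4.4}$$

It remains to expand the trace. The lower right entry of each $M_k$ is zero. In a non-zero term of the trace, the entry $q^{(-1)^k}$ of $M_k$ must therefore be followed by the entry $1$ of $M_{k-1}$, with indices taken modulo 6. So the terms correspond to the choices of disjoint edges $\{k-1,k\}$ of a hexagon. A chosen edge contributes $q^{(-1)^k}$, and an uncovered vertex $k$ contributes $2s_k$.

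The two choices of three edges give $q^3+q^{-3}=2\cos2\pi\tau(1)$. Two edges leave either two adjacent or two opposite vertices uncovered. One edge leaves four consecutive vertices, and the empty choice leaves all six. Adding these contributions proves

**Theorem 3.** *The characteristic exponents of (1.1) are the solutions $\omega$ of*

$$\cos2\pi\omega=\cos2\pi\tau(1)+X,\tag{4.5}$$

*where*

$$\begin{aligned}X={}&2\sum_{k=0}^5q^{-2(-1)^k}s_ks_{k+1}+2\sum_{k=0}^2s_ks_{k+3}\\&+8\sum_{k=0}^5q^{-(-1)^k}s_ks_{k+1}s_{k+2}s_{k+3}+32\,s_0s_1s_2s_3s_4s_5.\end{aligned}\tag{4.6}$$

*Here $q^{\pm1}=\exp(\frac23\pi\mathrm i\,\tau(\pm1))$, and the $s_k$ are the sums of the absolutely convergent series (3.9), whose coefficients are determined by (2.6) and (3.8).*

With (3.10), the sixteen terms of (4.6) are the sixteen terms of [2, (5.35)].

As a check on the signs, suppose that $B_1,B_2,B_4,B_5$ and all the $D_m$ vanish, so that the exponents must be $\pm L$. Only $n=(0,0)$ contributes. With $a_\pm=\frac13(\tau(\kappa)\pm L)$, relation (2.6) gives $(2\kappa p_3)^mb(\kappa;m,0,0)=(a_+)_m(a_-)_m/m!$, whence $s_k=-\pi/[\Gamma(a_+)\Gamma(a_-)]$. The reflection formula yields $\operatorname{tr}(M_2M_1)=4s_1s_2+q+q^{-1}=2\cos\frac23\pi L$. Since $M=(M_2M_1)^3$, we get $\operatorname{tr}M=2\cos2\pi L$, as required.

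## 5. Postponed proofs

### *5.1 Proof of Lemma 1*

We begin with uniqueness. If $g$ and $\tilde g$ both have the stated behaviour on the ray $\arg w=0$, the corresponding solutions of (2.3) have the constant Wronskian

$$\mathrm e^{-2\kappa P}z^{-2\tau(-\kappa)}(g\,\theta\tilde g-\tilde g\,\theta g).$$

This tends to zero along the ray, because $2\kappa P=w+O(w^{2/3})$. So $g$ and $\tilde g$ are proportional, and they are equal because both tend to 1.

For existence, fix $U>0$ and let $|u|,|v|<U$. In the variable $w$ we have $\theta=3w\,\mathrm d/\mathrm dw$. After division by $9w^2$, the equation $\mathcal L_{-\kappa}g=0$ reads

$$g''-\alpha_1g'+\alpha_0g=0,\qquad\alpha_1=1+O(w^{-1/3}),\qquad\alpha_0=O(w^{-4/3}),\tag{5.1}$$

uniformly for $|w|\ge1$. Fix an integer $J\ge1$, put $\nu=J/3$, and let $G$ be the sum of the terms of $\hat g_{-\kappa}$ with $N<J$. Since $\mathcal L_{-\kappa}$ raises the power of $z$ by at most three,

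$$\chi:=G''-\alpha_1G'+\alpha_0G=O(w^{-\nu-1}).$$

The function $g=G+\psi$ solves (5.1) if

$$\psi''-\alpha_1\psi'=-(\alpha_0\psi+\chi).\tag{5.2}$$

Let $\eta$ be one of the numbers $\mathrm e^{\pm\mathrm i\pi/4}$, and consider the shifted sector

$$\Omega=\{\eta(R+\xi):\ \xi\ne0,\ |\arg\xi|<\tfrac56\pi\},$$

on which we take $|\arg w-\arg\eta|<\frac56\pi$. With each point $w$ it contains the ray $w+t\eta$, $t\ge0$. Two complex numbers $a,a'$ enclosing an angle of at most $\frac56\pi$ satisfy $|a+a'|\ge\frac14(|a|+|a'|)$, since $\cos\frac5{12}\pi>\frac14$. Hence

$$|w|\ge\tfrac14R,\qquad|w+t\eta|\ge\tfrac14(|w|+t)\qquad(w\in\Omega,\ t\ge0).\tag{5.3}$$

We take $R\ge4$ so large that $\operatorname{Re}(\eta\alpha_1)\ge\frac12$ on $\Omega$.

For functions holomorphic on $\Omega\times\{|u|,|v|<U\}$, let $\|\phi\|_\nu=\sup|w|^\nu|\phi|$. When $\|\phi\|_{\nu+1}$ is finite, define, with integration along the rays just described,

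$$\mathcal I\phi(w)=\int_w^{w+\infty\eta}\exp\Big(-\int_w^x\alpha_1\Big)\phi(x)\,\mathrm dx,\qquad\mathcal K\phi(w)=-\int_w^{w+\infty\eta}\mathcal I\phi(x)\,\mathrm dx.$$

At $x=w+t\eta$ the exponential has modulus at most $\mathrm e^{-t/2}$. By (5.3), both integrals converge locally uniformly and so define holomorphic functions, and

$$\|\mathcal I\phi\|_{\nu+1}\le C\|\phi\|_{\nu+1},\qquad\|\mathcal K\phi\|_\nu\le C\|\phi\|_{\nu+1},$$

where $C$ depends only on $\nu$. Differentiation in the direction $\eta$ gives $(\mathcal K\phi)'=\mathcal I\phi$ and $(\mathcal I\phi)'=\alpha_1\mathcal I\phi-\phi$. Thus (5.2) follows from

$$\psi=\mathcal K(\alpha_0\psi+\chi).\tag{5.4}$$

By (5.1) and (5.3), $\|\alpha_0\psi\|_{\nu+1}\le C'R^{-1/3}\|\psi\|_\nu$, with $C'$ independent of $R$. For large $R$, the right-hand side of (5.4) is therefore a contraction of the Banach space with norm $\|\cdot\|_\nu$. Its fixed point satisfies $\psi=O(w^{-\nu})$ and $\psi'=\mathcal I(\alpha_0\psi+\chi)=O(w^{-\nu-1})$. We have obtained a solution with

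$$g=G+O(z^{-J}),\qquad\theta g=O(z^{-1})\qquad\text{on }\Omega,\tag{5.5}$$

uniformly for $|u|,|v|<U$. As the equation is linear, $g$ continues to the whole Riemann surface of the logarithm and remains holomorphic in $(u,v)$.

Each domain $\Omega$ contains all sufficiently large positive $w$. By uniqueness, $g$ does not depend on $J$, $U$, $R$ or $\eta$. It is therefore entire in $(u,v)$, and (5.5) holds for every $J$ and both values of $\eta$. The two domains together contain all sufficiently large $w$ with $|\arg w|\le\pi$, which is the sector in (2.8). This proves Lemma 1.

### *5.2 Proof of Theorem 2*

By (3.1), Theorem 1 and the termwise expansion of $\langle g_k\rangle_{l'}$, we may replace (3.6) by

$$\langle s_kg_k\rangle_n=\sum_{l+l'=n}e(-\kappa;l)\sum_{r=0}^K(2\kappa p_3)^r\,b(-\kappa;r,l')\,w^{-\varphi(l)-r}+O(w^{-K-1}).$$

Insert this into (3.5), and note that $\delta-\varphi(l)=\mu-\beta_l$. Since $\langle E^{-1}\rangle_j=E_{-\kappa}(j)$, the second relation in (3.2) is inverted by $b(\kappa;m,n)=\sum_{j\le n}E_{-\kappa}(j)\,\tilde b(\kappa;m,n-j)$. We obtain

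$$\begin{aligned}-\pi(2\kappa p_3)^mb(\kappa;m,n)={}&\sum_{l+l'+j=n}e(-\kappa;l)E_{-\kappa}(j)\sum_{r=0}^K(2\kappa p_3)^rb(-\kappa;r,l')\,\Gamma(m+\mu-\beta_l-r)\\&+O\big(|\Gamma(m+\delta)|\,m^{-K-1}\big).\end{aligned}\tag{5.6}$$

This is already a complete asymptotic expansion, and it is free of $\lambda$.

To bring it into the form (3.11), we use an expansion which goes back to Dingle, Paris and Olver; see [3]. For fixed $a_1,a_2,c$ and any integer $S\ge0$,

$$\frac{\Gamma(m+a_1)\,\Gamma(m+a_2)}{\Gamma(m+a_1+a_2+c)\,\Gamma(m-c)}=\sum_{t=0}^S\frac{(c+a_1)_t\,(c+a_2)_t}{t!\,(1+c-m)_t}+O(m^{-S-1}).$$

Take $a_1=1$, $a_2=\mu-\beta_l-r$, $c=\beta_l+r$ and $S=K-r$. Since $\Gamma(m-\beta_l-r)=(-1)^r\Gamma(m-\beta_l)/(1+\beta_l-m)_r$, this gives

$$\frac{m!\,\Gamma(m+\mu-\beta_l-r)}{\Gamma(1+\mu+m)}=(-1)^r\,\Gamma(m-\beta_l)\Big[\sum_{t=0}^{K-r}\frac{(\mu)_t\,(1+\beta_l+r)_t}{t!\,(1+\beta_l-m)_{r+t}}+O(m^{-K-1})\Big].$$

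Now multiply (5.6) by $m!/\Gamma(1+\mu+m)$ and collect the terms with $r+t=h$. The remainder in (5.6) becomes $\Gamma(m-\beta_{(0,0)})\,O(m^{-K-1})$, and the result is (3.11).
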